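\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\DeclareMathOperator{\alf}{alph}
\DeclareMathOperator{\occ}{occ}
\newcommand{\V}{\mathbf V}
\newcommand{\U}{\mathbf U}
\newcommand{\ap}{^{\mathrm a}}
\newcommand{\w}[1]{\mathbf{#1}}
\newcommand{\F}{\mathsf F}
\newcommand{\Sw}{\mathsf S}
\newcommand{\fr}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Non-completely regular distributive varieties]{Non-completely regular varieties of monoids with a distributive subvariety lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify all varieties of monoids that are not completely regular and have a distributive lattice of subvarieties. This extends Gusev's classification in the aperiodic case, and the answer depends on no open question about groups.
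\end{abstract}

\maketitle

\section{Background and overview}

We call a variety of monoids \emph{distributive} when its subvarieties form a distributive lattice. A variety is \emph{aperiodic} if it contains no non-trivial group, and \emph{completely regular} if it satisfies $x\approx x^{n+1}$ for some $n\ge1$.

The variety of commutative monoids is distributive by a result of Head~\cite{Head}. Gusev and Vernikov~\cite{GV18} found the non-group varieties whose subvarieties form a chain. Gusev then determined the aperiodic distributive varieties: first with central idempotents~\cite{G23}, next with commuting idempotents~\cite{G24}, and finally without further restrictions~\cite{G}.

Aperiodicity is imposed in these papers because distributive group varieties appear to be unclassifiable; Kozhevnikov~\cite{Kozh} constructed continuum many of them. This obstacle, however, concerns only completely regular varieties. By an observation of Volkov (see \cite[Lemma~3.1]{G18} and \cite[Section~6]{GLV}), the groups in any other distributive variety are abelian. This suggests the following problem.

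\begin{problem}\label{prob}
Find all distributive varieties of monoids that are not completely regular.
\end{problem}

We solve Problem~\ref{prob}, for periodic and non-periodic varieties alike. It is not enough that the groups be abelian and the aperiodic subvarieties distributive, and one of the additional conditions is arithmetical. Completely regular varieties, which include the periodic group varieties, are not treated here.

The proof uses the main theorem of~\cite{G} and several earlier ideas. The reduction to identities with two multiple letters follows Lee~\cite{Lee} and~\cite[Section~6]{G}. The depth of a letter comes from~\cite{GV18}. Lemma~\ref{L:dis} is a variant of \cite[Lemma~2.19]{GV21}. The device of entangling two copies of a violated identity is adapted from \cite[Proposition~5.2]{G}.

Section~\ref{S:main} states the result and Section~\ref{S:pre} collects the tools. Section~\ref{S:sub} finds identities that define the subvarieties of the varieties in our list. Section~\ref{S:forced} finds identities that distributive varieties must satisfy. The proof is assembled in Section~\ref{S:proof}.

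\section{The main result}\label{S:main}

Words are written in bold. A letter is \emph{simple} in a word if it occurs there once, and \emph{multiple} if it occurs more often. The simple letters cut a word into possibly empty \emph{blocks}. The superscript $\delta$ denotes the left-right dual, and $\V\Sigma$ is the subvariety of $\V$ defined by $\Sigma$.

We first state Gusev's theorem. Put
\[
\sigma_1\colon xyzxty\approx yxzxty,\quad
\sigma_2\colon xzytxy\approx xzytyx,\quad
\sigma_3\colon xzxyty\approx xzyxty.
\]
For a permutation $i_1,\dots,i_n$ of $1,\dots,n$, let $\w z=z_{i_1}y_1^2z_{i_2}\cdots y_{n-1}^2z_{i_n}$, and let $\bar{\w z}$ be $\w z$ with $x$ inserted after each $y_k^2$. Let $\w p_{ij}=z_{i+1}t_{i+1}\cdots z_jt_j$ and $\w r_j=t_{j+1}z_{j+1}\cdots t_nz_n$. The following sets consist of all identities of the displayed forms:
\begin{align*}
\Phi_1&\colon\ \w p_{0i}xyt\w p_{ij}x\w zy\w r_j\approx\w p_{0i}yxt\w p_{ij}x\w zy\w r_j\quad(0<i<j<n),\text{ and their duals};\\
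\Phi_2&\colon\ \w p_{0j}x\w zx\w r_j\approx\w p_{0j}x\bar{\w z}x\w r_j;\qquad
\Phi_3\colon\ \w p_{0j}x\w zx\w r_j\approx\w p_{0j}\w zx^2\w r_j\quad(0<j<n).
\end{align*}
Put $\Phi=\{x^2\approx x^3,\,x^2y^2\approx y^2x^2\}$, $\Phi'=\Phi\cup\{x^2yx\approx x^2yx^2\}$ and
\begin{gather*}
\mu\colon x^2yty\approx yx^2ty,\quad \nu_2\colon xyxzx\approx xyx^2zx,\quad \nu_3\colon xyxzx\approx xyxzx^2,\\
\Psi=\{yx^2ty\approx xyx^2ty,\ ytyx^2\approx ytxyx^2,\ x^2yty^2\approx yx^2ty^2,\ x^2yzytx\approx yx^2zytx,\\
x^2yzxty\approx yx^2zxty,\ x^2zytxy\approx x^2zytyx,\ yzx^2ytx\approx yzyx^2tx\}.
\end{gather*}
In the next statement $[\w w]$ abbreviates $xyz\w w\approx yxz\w w$.

\begin{theorem}[{Gusev \cite[Theorem~2.1]{G}}]\label{T:G}
Up to duality, the aperiodic distributive varieties are exactly the varieties of idempotent monoids and the subvarieties of the varieties with the following bases:
\begin{align*}
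\w D_1&\colon \Phi,\ xyx\approx xyx^2,\ x^2y\approx x^2yx;\qquad
\w D_2\colon \Phi,\ \Phi_1,\ \Phi_2,\ xyx\approx xyx^2;\\
\w D_3&\colon \Phi,\ \sigma_2,\ \sigma_3,\ x^2y\approx x^2yx\approx xyx^2,\ \nu_3;\\
\w D_4&\colon \Phi,\ \sigma_2,\ \sigma_3,\ x^2y\approx x^2yx,\ \mu,\ [x^2ty^2],\ \nu_2;\\
\w D_5&\colon \Phi,\ \sigma_2,\ \sigma_3,\ xyx^2\approx x^2yx,\ [x^2y],\ \nu_3;\\
\w D_6&\colon \Phi',\ \sigma_2,\ \sigma_3,\ \mu,\ [x^2ty],\ [ytx^2];\qquad
\w D_7\colon \Phi',\ \sigma_2,\ \sigma_3,\ \mu,\ [x^2ty^2],\ [x^2y],\ \nu_2;\\
\w D_8&\colon \Phi',\ \sigma_2,\ \sigma_3,\ \mu,\ [x^2ty^2],\ [x^2y],\ [x^2tysx],\ \nu_3;\\
\w D_9&\colon \Phi',\ \sigma_1,\ \sigma_3,\ \mu^\delta;\qquad
\w D_{10}\colon \Phi',\ \sigma_1,\ \sigma_3,\ \nu_3,\ x^2zytxy\approx x^2zytyx;\\
\w D_{11}&\colon \Phi,\ \Phi_1,\ \Phi_2,\ xyx^2\approx x^2yx,\ \nu_3;\\
\w D_{12}&\colon \Phi',\ \Phi_1,\ \Phi_2,\ \mu,\ \mu^\delta,\ [x^2ty],\ [ytx^2],\ yzyxtx^2\approx yzxytx^2;\\
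\w D_{13}&\colon \Phi',\ \Phi_1,\ \Phi_2,\ \Psi,\ [x^2ty^2],\ \nu_2;\qquad
\w D_{14}\colon \Phi',\ \Phi_1,\ \Phi_2,\ \Psi,\ [x^2ty^2],\ [x^2tysx],\ \nu_3;\\
\w D_{15}&\colon \Phi_1,\ xyx\approx x^2yx\approx xyx^2,\ (xy)^2\approx(yx)^2;\\
\w P_n&\colon x^n\approx x^{n+1},\ \Phi_1,\ \Phi_3,\ x^2y\approx yx^2;\\
\w Q_n&\colon x^n\approx x^{n+1},\ x^ny\approx yx^n,\ x^2y\approx xyx;\\
\w R_n&\colon x^n\approx x^{n+1},\ \sigma_1,\ \sigma_3,\ x^2y\approx yx^2\qquad(n\ge1).
\end{align*}
\end{theorem}

Define $\widehat{\w P}_n$, $\widehat{\w Q}_n$, $\widehat{\w R}_n$ by replacing $x^n\approx x^{n+1}$ in the last three bases with the pair $x^ny\approx yx^n$, $x^{n+1}y\approx yx^{n+1}$.

Now fix $m\ge2$. Put $\w s=x^myx^{m+1}zx^{2m-1}$, $\w s'=x^{m+1}zx^{2m-1}yx^m$ and
\begin{align*}
\pi&\colon xyx\approx xyx^{m+1},&\rho&\colon xyxzx\approx x^{m+1}yx^{m+1}zx^{m+1},\\
\kappa&\colon x^my\approx x^myx^m,&\lambda&\colon x^myzx^m\approx x^myx^mzx^m,\\
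\varepsilon_1&\colon x^myty\approx x^myx^mty,&\varepsilon_2&\colon xzyxty\approx xzx^myxty,\\
\tau&\colon x^{m+1}yx^mty\approx x^myx^{m+1}ty,&\theta&\colon \w s\,t_1yt_2zt_3y\approx\w s'\,t_1yt_2zt_3y.
\end{align*}
For an identity $\sigma$ and an integer $c$, let $\sigma(c)$ result from the substitution $x\mapsto x^{c'}$, where $1\le c'\le m$ and $c'\equiv c\pmod m$. For $d\mid m$, let $\Theta_d$ consist of $\tau(d)$ and the identities $\theta(p^a)$, where $p^a$ runs over the prime-power factors in the prime factorization of $d$. We also need three infinite sets of identities.
\begin{itemize}
\item $\F$ consists of all $\w px\w q\w rx\w p'\approx\w px\w qx^m\w rx\w p'$ such that every letter of $\w{qr}$ is multiple in the left side.
\item $\Sw$ consists of all $\w pyz\w q\approx\w pzy\w q$ such that $y$ and $z$ occur together in a block other than that of the displayed $yz$.
\item $\Sw^*$ consists of all $\w{psq}\approx\w p\w s'\w q$ with $\w p,\w q$ as in $\Sw$ and not involving $x$.
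\end{itemize}
Clearly $\Sw^*$ implies $\Sw$. Finally, put $\V\ap=\V\{x^2\approx x^3\}$.

\begin{theorem}\label{T:main}
Let $\V$ be a variety of monoids that is not completely regular. Then $\V$ is distributive if and only if, up to duality, one of the following holds.
\begin{itemize}
\item[(A)] $\V$ is contained in $\widehat{\w P}_n$, $\widehat{\w Q}_n$ or $\widehat{\w R}_n$ for some $n$.
\item[(B)] All groups in $\V$ are abelian, $\V\ap$ is one of the varieties described in Theorem~\ref{T:G}, and, for some $m\ge2$ and $d\mid m$, the variety $\V$ satisfies $x^2\approx x^{m+2}$ and one of the systems
\[
\begin{array}{ll}
(1)\ \ \sigma_2,\ \sigma_3;&(4)\ \ \F,\ \Sw^*,\ \pi,\ \Theta_d;\\
(2)\ \ \F,\ \Sw,\ \tau,\ \tau^\delta;\qquad&(5)\ \ \F,\ \Sw,\ \pi,\ \Theta_d,\ \lambda,\ \varepsilon_i\quad(i=1\text{ or }2);\\
(3)\ \ \F,\ \Sw^*,\ \rho;&(6)\ \ \pi,\ \kappa.
\end{array}
\]
\end{itemize}
\end{theorem}

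The arithmetic in $\Theta_d$ has a visible effect.

\begin{corollary}\label{C:pp}
The variety defined by $\F$, $\Sw^*$, $\pi$, $\theta(0)$ and $x^{m+1}y^{m+1}\approx y^{m+1}x^{m+1}$ is distributive if and only if $m$ is a prime power.
\end{corollary}

\section{Preliminaries}\label{S:pre}

\subsection{Words and identities}

We write $\alf(\w w)$ for the set of letters of $\w w$ and $\occ_x(\w w)$ for the number of occurrences of $x$. Two words are \emph{$\U$-equivalent} if they form an identity of $\U$. A union of equivalence classes is \emph{stable} for $\U$, and a word that is alone in its class is an \emph{isoterm}.

A \emph{deduction} from $\w u\approx\w v$ replaces a factor $\phi(\w u)$ by $\phi(\w v)$, or conversely, where $\phi$ is a substitution. By Birkhoff's completeness theorem, a set that is stable for $\V$ and closed under deductions from $\Sigma$ is stable for $\V\Sigma$. Likewise, a set stable for two varieties is stable for their meet.

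A variety is not completely regular exactly when $x$ is an isoterm. If it is also non-commutative, then $xy$ is an isoterm. The two sides of each of its identities then have the same letters, and the same simple letters in the same order. Such an identity may be \emph{padded}: a word may be inserted at the same end of two corresponding blocks, by multiplying or by substituting for a simple letter. A word \emph{absorbs} $x^m$ at an end of a block if inserting $x^m$ there gives an equivalent word. By padding, this property passes to all equivalent words.

\subsection{Admissible varieties}

Call $\V$ \emph{admissible} if it is not completely regular, it satisfies $x^2\approx x^{m+2}$, its groups are abelian and $\V\ap$ is distributive.

\begin{lemma}\label{L:basic}
Let $\V$ be admissible and $\U\subseteq\V$.
\begin{itemize}
\item[(a)] If $\alf(\w{ab})\subseteq\alf(\w u)=\alf(\w v)$ and $\occ_x(\w a)\equiv\occ_x(\w b)\pmod m$ for all $x$, then $\V$ satisfies $\w u^m\w a\approx\w b\w v^m$.
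\item[(b)] $\U\ap$ satisfies $\w u\approx\w v$ if and only if $\w u$ can be turned into $\w v$ by identities of $\U$ and \emph{steps} $\w px^m\w q\to\w px^{m+1}\w q$, where $x$ is a letter.
\item[(c)] An identity of $\U\ap$ holds in $\U$ once every letter is replaced by its $m$th power. It holds as it stands if $xyx$ is an isoterm for $\U$ and each multiple letter of its left side has just two occurrences, in different blocks.
\item[(d)] If $\U$ is non-commutative, then $xy$ is an isoterm for $\U$ and $\U\ap$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The monoids in $\V\ap$ are $\mathscr J$-trivial \cite[Section~2]{G}. Let $e$ be an idempotent of $M\in\V$. As $M$ is periodic, the principal factor of $e$ is completely simple or completely $0$-simple. Its quotient by $\mathscr H$, with an identity adjoined if necessary, lies in $\V\ap$. Hence the $\mathscr J$-class of $e$ is a group $G$.

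If $e=uav$, then $eu,eua\in G$, so $ea\in G$. Dually $ae\in G$, and $ea=eae=ae$. Thus $a\mapsto ea$ is a homomorphism from the monoid generated by the factors of $e$ to the abelian group $G$, whose exponent divides $m$. Apply this to the values $e,f$ of $\w u^m,\w v^m$. We get $e=ef=f$, and (a) follows.

(b) By (a), $\w w^m$ is equivalent to its product with the $m$th powers of the letters of $\w w$. So steps lead from $\w w^m$ to $\w w^{m+1}$. A step is undone by $m-1$ further steps.

(c) In the first situation the steps become identities of $\V$. In the second no step is applicable.

(d) If $x$ is not an isoterm, then $x\approx x^{m+1}$ holds, and (a) gives commutativity. The assertion on $\U\ap$ follows from (b).
\end{proof}

Let $\U$ be a non-commutative subvariety of an admissible variety. The \emph{vector} of $x$ in a word lists the numbers of its occurrences in the blocks. We identify $e=(e_0,\dots,e_k)$ with $x^{e_0}t_1x^{e_1}\cdots t_kx^{e_k}$ and write $1_i$ for the $i$th unit vector. Position $i$ is \emph{free} for $e$ if $\U$ satisfies $e\approx e+m1_i$.

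To \emph{raise} an occurrence of $x$ is to replace it by $x^{m+1}$. An occurrence is \emph{soft} for $\U$ if raising it gives an equivalent word, and \emph{rigid} otherwise.

\begin{lemma}\label{L:one}
Two $\U\ap$-equivalent vectors have the same free positions and agree in all other positions.
\end{lemma}

\begin{proof}
Freeness survives identities of $\U$ and increases of entries, and a step changes only a free entry. So it suffices to show that $i$ is free when $\U$ satisfies $e\approx f$ and $e_i>f_i$. This is clear unless $e_i=1$ and $f_i=0$.

In that case $x$ is multiple. Let $j\ne i$ be a nearest position with $e_j>0$. Merging the positions between $i$ and $j$ into $j$ does not affect the claim, since they can be restored by substitution. So let $|i-j|=1$. Delete the simple letter between $i$ and $j$, and then reinstate an empty block $i$. This fixes $f$ and turns $e=g+1_i$ into $g+1_j$. Thus $g+1_i\approx g+1_j$ holds, and
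\[
e\approx g+1_j\approx g+(m+1)1_j\approx g+(m+1)1_i.\qedhere
\]
\end{proof}

In particular, either $xyx$ is an isoterm for $\U$, or $\U$ satisfies $\pi$ or $\pi^\delta$.

\subsection{Two lattice lemmas}

\begin{lemma}\label{L:non}
Let $\w A,\U_1,\U_2\subseteq\V$ and $\U_1\wedge\U_2\subseteq\w A$. Suppose that $K_2$ is stable for $\w A$, that $K_1$ is stable for $\U_2$, and that $K_1\cap K_2$ is stable for $\U_1$ but not for $\w A$. Then $\V$ is not distributive.
\end{lemma}

\begin{proof}
The set $K_1\cap K_2$ is stable for $(\w A\vee\U_1)\wedge(\w A\vee\U_2)$ but not for $\w A\vee(\U_1\wedge\U_2)=\w A$.
\end{proof}

Let $\V$ be admissible. An identity is \emph{liftable} if it holds in each $\U\subseteq\V$ for which it holds in $\U\ap$. An identity of $\V\ap$ is \emph{regular} if, for subvarieties of $\V$, it holds in $\U_1\wedge(\U_2\vee\U_3)$ whenever it holds in $\U_1\wedge\U_2$ and $\U_1\wedge\U_3$. Identities of $\V\ap$ are clearly regular in the following situations.
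\begin{itemize}
\item[(R1)] The identity holds in $\U_1\wedge\U_2$ only if it holds in $\U_1$ or $\U_2$.
\item[(R2)] It belongs to a family $\sigma(c)$ such that each $\U$ satisfies $\sigma(c)$ exactly when $c$ is a multiple of some number $d_\sigma(\U)$, and $d_\sigma(\U_1\wedge\U_2)=\gcd(d_\sigma(\U_1),d_\sigma(\U_2))$.
\end{itemize}
Counting occurrences shows that (R2) applies to $x^{m+c}\approx x^m$. It also applies to $\tau_0\colon x^{m+1}yx^m\approx x^myx^{m+1}$, because $x^iyx^j\approx x^{k}yx^{l}$ implies $\tau_0(i-k)$ by padding.

\begin{lemma}\label{L:dis}
An admissible variety $\V$ is distributive if each of its non-commutative subvarieties is defined within it by liftable and regular identities.
\end{lemma}

\begin{proof}
Commutative subvarieties are defined using $x^{m+c}\approx x^m$ and the liftable identities $xy\approx yx$, $x\approx x^{m+1}$, $x^m\approx1$. So the hypothesis holds for all subvarieties.

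The liftable identities of $\U_1\ap\vee\U_2\ap$ hold in $\U_1\vee\U_2$, and the regular ones hold in $\V\ap$. Hence $(\U_1\vee\U_2)\ap=\U_1\ap\vee\U_2\ap$, and $\U\mapsto\U\ap$ is a homomorphism to a distributive lattice. Therefore every liftable identity of $(\U_1\wedge\U_2)\vee(\U_1\wedge\U_3)$ holds in $\U_1\wedge(\U_2\vee\U_3)$. So does every regular one, by definition.
\end{proof}

The identities proved liftable below hold in all commutative subvarieties, so we check only the non-commutative ones.

\section{Identities defining subvarieties}\label{S:sub}

In this section $\V$ is admissible and $\U$ is a non-commutative subvariety.

\subsection{Varieties satisfying $\F$}

Call $\V$ \emph{tame} if it satisfies $\F$ and either $\Sw$ or $\sigma_2,\sigma_3$. Under $\sigma_2,\sigma_3$, a non-first occurrence commutes with every multiple letter. So these two identities already give $\F$, $\tau$ and $\tau^\delta$.

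Let $\V$ be tame. Suppose that each letter of a factor occurs in its block on both sides of a place in or adjacent to this factor. Then $\F$ inserts at that place the $m$th power of a word in all these letters, and Lemma~\ref{L:basic}(a) lets us rearrange the factor. In particular:
\begin{itemize}
\item[(G)] Adjacent occurrences commute if both letters recur later in the block, or both occur earlier in it. A word in $x,y$ that contains each at least twice and is not of the form $x^iy^j$ or $y^jx^i$ is equivalent to $(xy)^mx^iy^j$, where $i,j$ count $x,y$.
\end{itemize}

Call $x,y$ \emph{loose} in a block if $\Sw$ holds and they share another block, or if $\sigma_2$ holds and they share an earlier one. Then they commute in this block. Suppose they are not loose. By $\F$, and by $\sigma_2,\sigma_3$ if a later block is shared, any other block containing $x$ and $y$ respectively $i$ and $j$ times can be made to contain the factor $x^iy^j$. Thus an identity that alters only the given block, and has only the multiple letters $x,y$, can be applied regardless of the other multiple letters in the remaining blocks. For the same reason, an occurrence is soft exactly when its position is free.

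Consider identities with at most two multiple letters $x,y$. An \emph{insertion} says that a word in which $x$ is multiple absorbs $x^m$ at an end of a block. A \emph{transfer} replaces a block $x^{m+c}yx^m$ by $x^myx^{m+c}$. A \emph{swap} replaces a block $xy$ by $yx$.

\begin{lemma}\label{L:lift}
Let $\V$ be tame.
\begin{itemize}
\item[(a)] Insertions are liftable.
\item[(b)] A swap of two $\U$-rigid occurrences that holds in $\U\ap$ holds in $\U$.
\item[(c)] If $\V$ satisfies $\pi$, or $\rho$, or both $\tau$ and $\tau^\delta$, then swaps of $\V$-rigid occurrences are liftable.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We show that absorption of $x^m$ at a given end survives a step $a^m\to a^{m+1}$. Either this power of $a$ extends to an end of its block, or the second part of (G) applies to the block. So, modulo $\V$, the step is a padding by $a$ next to $a^m$. Padding at a different end preserves absorption. At the same end, say the right one, we obtain a word equivalent to one whose block ends in $a^mx^ma$. This absorbs $x^m$ by (G).

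(b) We may assume that $x,y$ are not loose. The validity of the swap in $\U$ depends only on the vectors of $x$ and $y$. It is preserved by increasing the entries of the other blocks, and unaffected by adding $m$ at a free position. By Lemma~\ref{L:one}, it is the same for all $\U\ap$-equivalent vectors. In a sequence given by Lemma~\ref{L:basic}(b), some identity of $\U$ reverses $x$ and $y$. Its consequences with one multiple letter equalize the vectors of its two sides, and we obtain a valid swap.

(c) Let $\U\ap$ satisfy the swap. By (b), we may assume that $x$ is soft for $\U$. Then $\U$ satisfies $\tau,\tau^\delta$. Indeed, under $\pi$ or $\rho$, softness of a $\V$-rigid occurrence yields both $\pi$ and $\pi^\delta$, and (G) applies. By (a), the blocks $xy$ and $yx$ absorb $x^m$ at both ends. They are therefore equivalent, in their context, to $x^{m+1}yx^m$ and $x^myx^{m+1}$. Now apply $\tau$ or $\tau^\delta$.
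\end{proof}

An \emph{interchange} replaces a factor $y\w gz$ of a block by $\w gz\w g^{m-1}y\w g$. Here $y,z$ are rigid, and each letter of $\w g$ occurs in the block both before $y$ and after $z$.

\begin{lemma}\label{L:red}
Let $\V$ be tame and let $\w u,\w v$ have the same simple letters. Suppose that $\U$ satisfies every identity obtained from $\w u\approx\w v$ by deleting all but at most two multiple letters. Then $\w u$ can be turned into $\w v$ by
\begin{itemize}
\item identities of $\V$;
\item identities of $\U$ that are insertions, transfers across rigid occurrences, or of the forms $x^{m+c}\approx x^m$ and $\tau_0(c)$;
\item interchanges of rigid occurrences that stand in the opposite order in $\w v$.
\end{itemize}
\end{lemma}

\begin{proof}
In both words insert $x^m$ at every free position of every letter $x$. By Lemma~\ref{L:one}, the two vectors of $x$ now differ only in entries that are at least $2$. Keeping one simple letter at a time, or none, gives identities $\tau_0(c)$ and $x^{m+c}\approx x^m$ that equalize them. From now on such entries are read modulo $m$, as $\F$ allows. An occurrence is now rigid exactly when its letter occurs once in the block. All our moves preserve the hypothesis of the lemma.

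\emph{Mark} the first and last occurrence of each letter in each block. By (G), unmarked occurrences commute with soft ones. Suppose that the marks of $\w u$ and $\w v$ are ordered differently. Then $\w u$ has two consecutive marks that stand in the opposite order in $\w v$. We exchange them, which reduces the number of inversions.

If both are rigid, use an interchange. Otherwise let $x,y$ be their letters, and move all other letters out from between them across a soft mark. If $x,y$ are loose, they commute. If not, deleting the other multiple letters gives an identity $\w{paq}\approx\w{pbq}$ of $\U$, where $\w a,\w b$ come from the present block.

\emph{Both marks are soft.} Two first marks or two last marks are exchanged by (G). Otherwise, up to renaming, all $x$'s precede all $y$'s in exactly one of $\w a,\w b$. Padding gives the insertion $\w px^my^m\w q\approx\w px^my^mx^m\w q$. Together with (G), it exchanges the marks in either direction.

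\emph{Only $y$ is rigid.} Suppose that the other mark is the last $x$; the case of the first $x$ is symmetric. Then $\{\w a,\w b\}=\{x^{i+j}y,\,x^iyx^j\}$ with $j\ge1$. The second block absorbs $x^m$ on the right. Hence $\U$ satisfies the insertion $\w px^my\w q\approx\w px^myx^m\w q$ and, by padding, the transfer of $x^j$. If $\w a=x^{i+j}y$, the insertion exchanges the marks. Otherwise $i\ge1$, since the marks are consecutive. We then use the transfer, followed by the insertion in reverse.

Finally, let the marks be in the same order. For each rigid $y$ between the two marks of $x$, a transfer valid in $\U$ equalizes the numbers of $x$'s before $y$. After this the words are $\V$-equivalent by (G) and $\F$.
\end{proof}

We next examine $\tau$ when $\V$ satisfies $\F,\Sw$. Suppose that $\U$ violates $\tau$. Then it violates $\pi^\delta$ by (G), and $\kappa$ by $\Sw$. Consider the words
\begin{equation}\label{E:tau}
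x^iyx^jty^k\qquad(i+j\ge2),
\end{equation}
where $k\ge1$ if $\U$ satisfies $\pi$, and $k=1$ otherwise. By Lemma~\ref{L:one} they form a stable set. An identity between two of them gives $\tau(i-i')$ after equalizing vectors and padding. So $i$ is invariant modulo $d_\tau(\U)$, and \emph{the identities $\tau(c)$ are regular} by (R2).

If $\V$ also satisfies $\rho$, the same applies to
\[
\tau'\colon x^{m+1}yx^mtyzx\approx x^myx^{m+1}tyzx.
\]
Indeed, if $\U$ violates $\tau'$, then $yty$ is an isoterm, and $x$ cannot enter the middle block because of $\Sw$.

Suppose now that $\U$ satisfies $\pi$ and violates $\tau$. Call $\w{ah}$ \emph{special} if the following hold:
\begin{itemize}
\item its multiple letters are $x,y,z$;
\item its first block $\w a$ contains $y$ and $z$ once each, and contains all occurrences of $x$.
\end{itemize}
Let $\Delta$ be the number of $x$'s before the first $z$ minus the number before the first $y$. Lemma~\ref{L:one} and the invariance just proved give the following.
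\begin{itemize}
\item[(H)] The special words form a stable set on which $\Delta$ is invariant modulo $d_\tau(\U)$. If $\w{ah}$ is equivalent to a word with the first $y$ and $z$ reversed, then $\U$ satisfies $(\w{sh}\approx\w s'\w h)(\Delta)$.
\end{itemize}
For the last assertion, equalize the vectors, pad the first blocks with powers of $x$, and adjust the exponents of $x$ by $\tau(d_\tau(\U))$.

Let $\theta_k$ be $\w s\w h_k\approx\w s'\w h_k$. Here $\w h_k=t_1yt_2zt_3y\cdots$ has $k$ simple letters for $3\le k<\infty$, and $\w h_\infty=tyz$. Thus $\theta_3=\theta$, and $\theta(c)$ implies every $\theta_k(c)$. Modulo $\pi,\lambda$, the identity $\theta_\infty(c)$ implies $\theta(c)$.

\begin{lemma}\label{L:theta}
Let $\V$ violate $\tau$. Under system~{\rm(4)} all $\theta_k(c)$ are regular. Under system~{\rm(5)} all $\theta_\infty(c)$ are regular.
\end{lemma}

\begin{proof}
As $d>1$, the variety $\V$ satisfies $\theta(0)$. So these identities hold in $\V\ap$. We check (R1). Note that $\theta_k(c)$ implies $\theta_k(jc)$, and is equivalent to $\theta_k(\gcd(c,b))$ modulo $\tau(b)$ for $b\mid m$.

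Let $W$ be the set of special words in which $y$ precedes $z$, $\gcd(\Delta,d)=\gcd(c,d)$, the simple letters are those of $\w h_k$, and each later block uses only letters of the corresponding block of $\w h_k$. It suffices to prove that $W$ is stable for every $\U$ violating $\theta_k(c)$.

Such a $\U$ violates $\tau$, so (H) applies. The letters $y,z$ cannot enter other blocks: for finite $k$ this would give $\theta_k(c)$ by Lemma~\ref{L:one} and $\Sw^*$. By (H), their order cannot change.

Let $p$ be a prime dividing $d$, and let $q$ be the $p$-part of $d_\tau(\U)$. By $\Theta_d$, the variety $\U$ satisfies $\theta_k(q)$. Hence $q\nmid\Delta$ on $W$. So changing $\Delta$ by a multiple of $d_\tau(\U)$ preserves its $p$-part, and $\gcd(\Delta,d)$ is invariant.
\end{proof}

\begin{proposition}\label{P:five}
An admissible variety satisfying one of the systems {\rm(1)--(5)} is distributive.
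\end{proposition}

\begin{proof}
Apply Lemma~\ref{L:red} to an identity $\w u\approx\w v$ of $\U$. By Lemmas~\ref{L:dis} and~\ref{L:lift}, it suffices to derive the transfers and interchanges from liftable and regular identities of $\U$. For each interchange, $\U$ satisfies the corresponding swap of $y,z$, which is liftable. If every letter of $\w g$ can be transferred across $y$ or across $z$, this swap yields the interchange. This settles (1) and (2).

\emph{System} (3). A letter with a rigid occurrence in a block occurs exactly twice. So each transfer follows from $\Sw$ or is equivalent to $\tau(c)$, $\tau'(c)$ or a dual.

If $y,z$ share another block, the interchange follows from $\Sw^*$. Otherwise, up to renaming, the other $z$ does not lie between the two $y$'s. Delete the simple letters between the $y$'s from the swap. We obtain $yzytz\approx zy^2tz$, $y^2ztz\approx yzytz$ or a dual. This transfers $\w g$ across $z$.

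\emph{Systems} (4) \emph{and} (5). Since $\pi$ gives $\tau^\delta$, we may assume that $\tau$ fails. Then $\theta(0)$ holds. Also $\V\ap\nsubseteq\w D_{15}$, so soft occurrences commute by Theorem~\ref{T:G} and Lemma~\ref{L:basic}. Rigid occurrences are first occurrences.

A letter $x$ is transferred across the first $y$ by $\Sw$ if it occurs in the block of the second $y$. If it occurs later, use the consequence $xyxtysx\approx yx^2tysx$ of $\theta(0)$. Every other transfer is equivalent to some $\tau(c)$.

Consider an interchange. By the above, we may assume that the letters $a_1,\dots,a_r$ of $\w g$ occur only before the next block containing $y$ or $z$. If $y,z$ share a later block, put $k=\infty$. Otherwise the later occurrences form $k\ge2$ alternating groups of $y$'s and $z$'s. For $k=2$ the swap implies $\tau$, as for system~(3).

Let $k\ge3$ and $c=\gcd(m,\occ_{a_1}(\w g),\dots,\occ_{a_r}(\w g))$. Take the identity between the current word and $\w v$. Substitute positive powers of $x$ for the $a_j$ so that $\w g$ becomes a power with exponent $c$ modulo $m$. Delete the other multiple letters except $y,z$, and the superfluous simple letters. By (H), or by $\theta(0)$ if $\U$ satisfies $\tau$, we get $\theta_k(c)$ in $\U$. Exchanging the roles of $y$ and $z$ merely replaces $c$ by $-c$.

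Conversely, $\w g$ may be rewritten as a $c$th power by (G) and $\F$, so $\theta_k(c)$ yields the interchange for finite $k$. For $k=\infty$, use $\Sw^*$ under (4). Under (5), use $\theta_\infty(c)$ after making later occurrences of $y,z$ adjacent by $\varepsilon_i$. Under (5), moreover, $\theta_k(c)$ is equivalent to $\theta_\infty(c)$. Lemma~\ref{L:theta} completes the proof.
\end{proof}

\subsection{Varieties satisfying $\pi$ and $\kappa$}

Assume that $\V$ satisfies system~(6). Then $x^m$ can be inserted anywhere after the second $x$. So $x^my^m\approx(x^my^m)^m$ holds, and non-first occurrences commute by Lemma~\ref{L:basic}(a).

Let $N_{\w w}(x,y)$ count the $x$'s before the first $y$ in $\w w$. Two words are \emph{similar} if they have the same simple letters, multiple letters and numbers $\min(N(x,y),2)$. Similar words are $\V$-equivalent if all the numbers $N(x,y)$ and $\occ_x$ agree modulo $m$.

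\begin{itemize}
\item[(K1)] If $\w w'$ is similar to $\w w$, then it is $\V$-equivalent to a word $\phi(\w w)\w g$. Here $\phi(y)=\w g_yy$, the letters of $\w g_y$ occur at least twice before the first $y$ in $\w w$, and the letters of $\w g$ are multiple.
\end{itemize}
Indeed, choose the $\w g_y$ in the order of first occurrences so as to correct the numbers $N(x,y)$, and then choose $\w g$.

A simple letter has \emph{depth} $0$. The depth of a multiple letter $y$ is one more than the least depth of a letter whose first occurrence lies between the first two $y$'s, with $\min\varnothing=\infty$. Deleting letters cannot decrease depths. Put
\[
\w b_0=1,\qquad \w b_k=y_{k-1}y_k\w b_{k-1},\qquad \w c_k=y_k\w b_k.
\]
A letter $y_k$ of finite depth $k$ has a \emph{chain} $y_k,\dots,y_0$, where $y_{j-1}$ realizes the minimum for $y_j$. Deleting all other letters leaves a word similar to $\w c_k$. Letters of infinite depth have soft first occurrences, by induction from right to left.

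\begin{itemize}
\item[(K2)] Let all first occurrences in the factor $\w w_k$ of $\w p\w w_k\w q$ have depth at least $k$. Then insertions of $m$th powers into $\w q$, valid in $\V$, make $\w q$ begin with $\phi(\w b_k)$, where $\phi(y_k)=\w w_k$.
\end{itemize}
To see this, for $j=k,\dots,1$ let $\w w_{j-1}$ be the shortest factor following $\w w_j$ by whose end every letter of $\w w_j$ has occurred twice. The first occurrences in $\w w_{j-1}$ have depth at least $j-1$, so the construction can continue. Insert $\phi(y_j)^m$ after $\w w_{j-1}$, where $\phi(y_{k-1})=\w w_{k-1}$ and $\phi(y_{j-2})=\phi(y_j)^{m-1}\w w_{j-2}$.

Consider the identities
\[
\pi_k\colon\w c_k\approx y_k^m\w c_k,\qquad
\tau_k\colon x^{m+1}y_kx^m\w b_k\approx x^my_kx^{m+1}\w b_k,
\]
\[
\alpha_k\colon yz\,y_{k-1}yz\,\w b_{k-1}\approx zy\,y_{k-1}yz\,\w b_{k-1}\quad(k\ge1).
\]
By (K2), they apply to all first occurrences of depth at least $k$. Conversely, one soft first occurrence of depth $k$ gives $\pi_k$, by passing to a chain and using (K1). So there is $r\le\infty$ such that the $\U$-rigid occurrences are the first occurrences of finite depth at most $r$. We call these letters rigid too. Rigidity of $y$ means that $y\mapsto y^{m+1}$ changes the class of the word. It is therefore the same in equivalent words.

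\begin{lemma}\label{L:depth}
Let $\U$ satisfy $\w u\approx\w v$, and let $y$ be rigid of depth $k$ in $\w u$.
\begin{itemize}
\item[(a)] The depth of $y$ in $\w v$ is $k$.
\item[(b)] $\U$ satisfies $\tau_k(N_{\w u}(z,y)-N_{\w v}(z,y))$ for every $z$.
\item[(c)] If the first occurrences of $y$ and another rigid letter $z$ are ordered differently in $\w u$ and $\w v$, then both have depth $r$, and $\U$ satisfies $\tau_r$ and $\alpha_r$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By symmetry, it suffices to exclude a larger depth in $\w v$. Keep only a chain of $y$ in $\w u$. As only $k+1$ letters remain, the depth on the right would become infinite. This contradicts rigidity. It also follows that this deletion makes both sides similar to $\w c_k$.

(b) Use induction on $k$. Substitute $zx$ for $z$, with $x$ new. Keep only $x$ and a chain of $y$, and multiply by $x^m$ on the left. By (K1), make the left side $x^m\w c_k$; the difference between the numbers of $x$'s before $y$ is unchanged. By induction, identities $\tau_j(c)$ of $\U$ with $j<k$ correct the counts before $y_{k-1},\dots,y_0$ on the right. One-letter identities correct the totals. What remains is equivalent to the required identity.

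(c) Say $y$ comes first in $\w u$. Substitute $x^mz$ for $z$, keep $x$ and a chain of $y$, and multiply by $x$ on the left. The depth of $x$ is at most $k+1$ on the left and infinite on the right. Hence $k=r$. Symmetrically, $z$ has depth $r$. Also $r\ge1$, since $xy$ is an isoterm.

No first occurrence of smaller depth lies between those of $y$ and $z$, as it would change its order with one of them. So the first occurrence of depth less than $r$ that comes next after them precedes both the second $y$ and the second $z$. Its letter $y_{r-1}$ has depth $r-1$. Thus $N_{\w u}(y,z)=1$ and $N_{\w v}(y,z)=0$, and (b) gives $\tau_r$.

Keep only $y,z$ and a chain of $y_{r-1}$. By (a), the two sides become similar to those of $\alpha_r$. Correct the left side by (K1) and then the right side by (b).
\end{proof}

\begin{proposition}\label{P:six}
An admissible variety satisfying system~{\rm(6)} is distributive.
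\end{proposition}

\begin{proof}
If $\U$ violates $\tau_k$, then $k\le r$. So Lemma~\ref{L:depth}(a),(b) and (R2) show that every $\tau_k(c)$ is regular.

The identity $\alpha_k$ is liftable. It holds in $\U$ if $r<k$. Otherwise, since steps preserve similarity, some identity of $\U$ in a sequence from Lemma~\ref{L:basic}(b) reverses $y,z$, and Lemma~\ref{L:depth}(c) applies.

For multiple $x$, write $x\prec y$ if the substitution $y\mapsto x^my$ preserves the $\U$-class of $\w w$. Modulo $\V$, this substitution just inserts $x^m$ before the first $y$. The relation depends only on the class. It also passes to similar words: after applying (K1) to the substituted word, the first $y$ follows or lies in $\phi(x)^m$, so $x^m$ can be inserted before it. Hence the identities expressing $x\prec y$ are liftable.

Let $\U$ satisfy $\w u\approx\w v$. Perform all substitutions $y\mapsto x^my$ with $x\prec y$ in both words. Now, for rigid $y$, a letter $x$ occurs at least twice before the first $y$ exactly when $x\prec y$. If it occurs there exactly once, it is rigid.

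If the rigid occurrences are ordered differently, take consecutive ones $y,z$ in $\w u$ that are reversed in $\w v$. A letter $x$ between them satisfies $x\prec z$, and hence $x\prec y$, as $\w v$ shows. So $\tau_r$ moves these letters across $y$, and $\alpha_r$ exchanges $y,z$. Once the orders agree, Lemma~\ref{L:depth}(b) and identities $x^{m+c}\approx x^m$ equalize the totals and the counts before rigid occurrences. The words are then $\V$-equivalent, since soft occurrences commute. Apply Lemma~\ref{L:dis}.
\end{proof}

\section{Identities forced by distributivity}\label{S:forced}

Throughout this section $\V$ is admissible and distributive, and falls under one of four cases.
\begin{itemize}
\item[I.] $xyx$ is an isoterm and $\sigma_3$ fails.
\item[II.] $xyx$ is an isoterm, $\sigma_3$ holds, and $\sigma_1,\sigma_2$ both fail.
\item[III.] $\pi$ holds, and $\pi^\delta,\kappa$ both fail.
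\item[IV.] $\pi,\pi^\delta$ hold and $x^my^m\approx y^mx^m$ fails.
\end{itemize}

We locate $\V\ap$ in Theorem~\ref{T:G} using Lemmas~\ref{L:basic} and~\ref{L:one}. In Cases I and II it lies in one of $\w D_{11}$--$\w D_{14}$, $\w P_n$ or their duals. In Case III it violates $x^2y\approx x^2yx$ and $xyx^2\approx x^2yx^2$. This leaves $\w D_2$, $\w D_6$--$\w D_{10}$ and $\w D_{12}$--$\w D_{14}$, so $\V\ap$ satisfies $yztyz\approx zytyz$ and either $\Phi_2$ or $\sigma_3$. In Case IV it lies in $\w D_{15}$, which satisfies $xy^2x\approx(xy)^2$. Consequently, soft occurrences commute in Cases I--III, and in all cases $\V$ satisfies
\begin{equation}\label{E:xyx}
x^my^mx^m\approx(xy)^m.
\end{equation}

Call $\V$ \emph{open} if it satisfies
\begin{itemize}
\item in Cases I, II: both $\varepsilon_1$ and $ytx^my\approx ytx^myx^m$, or both their duals;
\item in Case III: $\varepsilon_1$ or $\varepsilon_2$;
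\item in Case IV: $xty^{m+1}x\approx xtx^my^{m+1}x$ or its dual.
\end{itemize}
Otherwise $\V$ is \emph{closed}. These identities let $x^m$ \emph{spread} along a block in one direction.

\subsection{Rows}

A \emph{row} is a product of \emph{items} in distinct letters. An item is either a letter of \emph{type} $L$ or $R$, or a power $a^{m+1}$ of type $P$. Whenever a row is used, each $L$-letter has one extra occurrence on its left, and each $R$-letter has one on its right. Each extra occurrence forms a block by itself, and their order is part of the data. We write $\fr{\w w}$ for the word consisting of the \emph{main block} $\w w$ and these extra blocks, separated by simple letters. The \emph{points} are the items of types $L,R$ in Cases I and II, and those of type $R$ in Case III.

A pair of types is \emph{tight} if the following holds for items $q,q'$ of these types. In every word equivalent to $\fr{qq'}$, both letters occupy the same blocks as before, and the first letter entirely precedes the second in the main block.

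\begin{lemma}\label{L:tight}
The pairs $LR,RL$ are tight in Case {\rm I} and in closed Case {\rm III}. All pairs involving $P$ are tight in closed Case {\rm IV}.

If $\V$ is closed, there are types $\alpha,\beta$ such that $\alpha P$ and $P\beta$ are tight, even when the exponent of the displayed $P$-item is any integer $\ge2$. In Case {\rm I} they lie in $\{L,R\}$. In Cases {\rm II, III, IV} one may take $(\alpha,\beta)=(R,L),(R,R),(P,P)$, respectively.
\end{lemma}

\begin{proof}
In Case I the first assertion expresses the failure of $\sigma_3$. A closed variety violates $\kappa$ and $\kappa^\delta$. In Cases III and IV it also violates $xyzx\approx xyx^mzx$. So letters keep their blocks, by Lemma~\ref{L:one}.

Suppose that the order changes in a pair involving $a^k$, $k\ge2$, and a point. Substitute $a^m$ for $a$. The new word absorbs $a^m$ at the opposite end of the main block, so $a^m$ spreads across that type of point. This gives the assertions on $\alpha,\beta$ in Cases I--III; in Case II note that $\sigma_3$ already gives $\varepsilon_1$ and $\varepsilon_1^\delta$. In Case III, absorption likewise turns a change of order in $LR$ into $\varepsilon_1$, and one in $RL$ into $\varepsilon_2$.

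In Case IV a change of order in $PP$, $LP$ or $PR$ gives $x^my^m\approx(xy)^m$: delete the simple letters, substitute $m$th powers and pad. So idempotents would commute. For $PL$, substitute $x^m$ for the $L$-letter. By \eqref{E:xyx}, a main block with changed order absorbs $x^m$ on the left, so $\V$ is open. The pair $RP$ is dual.
\end{proof}

A \emph{string} is a product of several points of one type. A row is \emph{tight} if it splits into single items and strings, begins and ends with a single item, and consecutive parts have a tight pair of types. In equivalent words each letter of a tight row still forms one \emph{run}, that is, one maximal power, in the main block. The order can change only within strings.

In closed Cases I, III and IV any row becomes tight, without strings, after inserting new items. The same holds in Case I for rows of points.

Let $\ell(Q)$ and $r(Q)$ count the items of a row $Q$ that are not of type $R$ and not of type $L$, respectively. In the situations just named, insertions into two tight rows $Q_1,Q_2$ can ensure that
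\begin{equation}\label{E:count}
\ell(Q_1)>\ell(Q_2)+3,\qquad r(Q_2)>r(Q_1)+3.
\end{equation}
For large $k$, insert stretches of types $(LR)^k$ and $R^{2k}$, respectively. In Case IV use $(LP)^k$ and $(RP)^k$.

\subsection{The identities $\F$}

\begin{proposition}\label{P:F}
$\V$ satisfies $\F$.
\end{proposition}

\begin{proof}
Call a row $Q=q_1\cdots q_n$ \emph{good} if $\fr{xQx}$ is equivalent to the \emph{filled} word
\[
\fr{x^{m+1}q_1x^mq_2\cdots x^mq_nx^{m+1}},
\]
and \emph{bad} otherwise. It suffices to prove that all rows are good. Indeed, in an identity of $\F$ write $\w q$ and $\w r$ as products of powers of letters, and use induction on the total number of factors. We may assume that $x$ is absent from $\w{qr}$. By induction, letters repeated in $\w{qr}$ can be raised on both sides of the identity. Then $\w q$, $\w r$ and $\w{qr}$ are instances of rows, and both sides are equivalent to the same filled word.

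\smallskip
\emph{Step 1: the open case.} We first show that, in Cases I--III, both $x$'s in $\fr{xQx}$ are soft if $Q$ consists of points. Use induction on the length of $Q$.

The claim holds for $\V\ap$ by $\Phi_2$, $\Phi_3$ or $\sigma_3$. Take a sequence from $\fr{xQx}$ to $\fr{x^{m+1}Qx^{m+1}}$ as in Lemma~\ref{L:basic}(b). Consider the property of being equivalent to one's image under $x\mapsto x^{m+1}$. As long as no $x$ lies between two points of the main block, each step amounts to a padding by an $(m+1)$th power. In Case III this uses that $x$ stays in the first block and that letters commute in the others. Such steps and their inverses preserve the property.

The last word has the property. So does any word of the sequence with an $x$ between two points. Indeed, consecutive $x$'s in a block are soft by induction, and an $x$ occurring once in a block is then soft by Lemma~\ref{L:one}. This proves the claim.

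Let $\V$ be open. In Case IV, and in Case III with $\varepsilon_2$, spreading $x^m$ fills the word at once. In the other cases, spread the letters of the items that are not points beyond one of the two $x$'s. The word between the $x$'s becomes an instance of a row of points. So the $x$'s can be raised, and spreading $x^m$ fills the word.

\smallskip
From now on $\V$ is closed and, for a contradiction, some row is bad. Steps 2 and~3 treat Cases I, III and IV.

\smallskip
\emph{Step 2.} We find a tight row $Q$ with at least two items, and $e,f\in\{1,m+1\}$, with this property: \emph{in each word equivalent to $\fr{x^eQx^f}$, the letter $x$ forms two runs, at the two ends of the main block.}

Take a bad row $Q_0$ of least size, where $P$-items count twice and other items once. Choose $e+f$ maximal such that $\w u_0=\fr{x^eQ_0x^f}$ is not equivalent to the filled word. In Case IV we have $e=f=m+1$. In Case III we have $f=m+1$, and $Q_0$ ends with a point, since $x^f$ commutes with other items.

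Extend $Q_0$ to a tight row $Q$ without strings. Add items in front of $Q_0$ only if $e=1$, and then begin with a new item of type $\alpha$. Do likewise at the end, using $\beta$, if $f=1$. Let $\w w$ be equivalent to $\fr{x^eQx^f}$. Raise all occurrences of $P$-letters and delete the new items. This gives a word $\w w_0$ equivalent to $\w u_0$. Identities with one multiple letter restore the exponents of the items not cut by $x$.

If $e=1$, the main block of $\w w$ begins with $x$, by Lemma~\ref{L:tight}. This $x$ is rigid in $\w w_0$, for otherwise $\w u_0$ absorbs $x^m$ on the left, against maximality. In particular, no further $x$ lies before $Q_0$ in $\w w$. The same applies on the right.

Suppose that $x$ occurs strictly inside $Q_0$ in $\w w_0$. If $e=1$, the factor between the first two $x$'s is an instance of a smaller row, in which a piece of a cut item counts as an $R$-item. The first $x$ would then be soft. Hence $e=m+1$, and similarly $f=m+1$.

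Now substitute $x^m$ for $x$ and pad by $x^m$ at both ends. By \eqref{E:xyx}, we can insert $x^m$ on both sides of any cut item $q$. Deleting the other items gives an identity that restores it to $x^mqx^m$. So $x^m$ stands between two items of $Q_0$, and by minimality the word can be filled. Padding by $x$ contradicts the choice of $\w u_0$.

Finally, suppose that $x$ is missing at, say, the left end. Then $e=m+1$, and $f=m+1$ by absorption. Also $\fr{x^mqx^m}\approx\fr{qx^m}$ holds for every item $q$ of $Q_0$. These identities fill $\w u_0$, again a contradiction.

\smallskip
\emph{Step 3.} Choose rows $A,B,C$ with the following properties:
\begin{itemize}
\item $Q_1=AB$ and $Q_2=BC$ are tight and satisfy \eqref{E:count};
\item they arise from two disjoint copies of $Q$ by insertions between the end items;
\item $A$ ends with type $\alpha$ and $C$ begins with type $\beta$.
\end{itemize}
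The long stretches needed for \eqref{E:count} are placed in $A$ and $C$. Put
\[
\w w_{00}=\fr{x_1^eAx_2^eBx_1^fCx_2^f}.
\]
Obtain $\w w_{10},\w w_{01},\w w_{11}$ by inserting $x_1^m$, $x_2^m$, or both after the first item of $B$. For $\{i,j\}=\{1,2\}$, let $K_i$ consist of the words that become equivalent to $\w w_{00}$ when $x_j$ is deleted from both. We apply Lemma~\ref{L:non} to
\begin{equation}\label{E:three}
\begin{gathered}
\w A=\V\{\w w_{00}\approx\w w_{10}\},\qquad\U_1=\V\{\w w_{01}\approx\w w_{11}\},\\
\U_2=\V\{\w w_{00}\approx\w w_{01},\ \w w_{10}\approx\w w_{11}\}.
\end{gathered}
\end{equation}
Clearly $\U_1\wedge\U_2\subseteq\w A$, and $\w w_{10}\notin K_1$ by Step 2.

Take a word of $K_i$ and delete $x_j$. By Step 2 and Lemma~\ref{L:tight}, every item forms one run in the main block, and $x_i$ forms two runs enclosing exactly $Q_i$. No factor $ab$ with $a\ne b$ is repeated. So in a deduction from an identity in \eqref{E:three}, each multiple letter is sent to a power of a letter.

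Let the identity insert $x_k^m$. The deduction is valid in $\V$ unless the two outer runs of $x_k$ are sent into the two different runs of $x_i$. In that event, the letters between the former must \emph{cover} all letters of $Q_i$. An $L$-letter can cover only an $L$-letter, because its extra occurrence lies to the left. The same holds for $R$. So \eqref{E:count} forces $k=i$. Thus $K_2$ is stable for $\w A$ and $\U_1$, and $K_1$ is stable for $\U_2$.

It remains to apply $\w w_{01}\approx\w w_{11}$ to a word in $K_1\cap K_2$. Here the runs of $x_1$ enclose one run of each letter of $Q_1$ and one run of $x_2$. There are just as many letters available to cover them, so each must cover a different one. But $x_2$ occurs on both sides of the first item of $B$ in both $\w w_{01}$ and $\w w_{11}$. This is impossible. Hence $K_1\cap K_2$ is stable for $\U_1$, contradicting distributivity.

\smallskip
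\emph{Step 4: Case {\rm II}.} By $\sigma_3$, an occurrence that is neither first nor last commutes with every multiple letter. So a letter occurring three times in a block is soft there, and $Q$ is good as soon as one $x$ in $\fr{xQx}$ is soft. All rows are good for $\V\ap$, so $\V$ contains a non-trivial group. Hence $P$-letters occur at least three times in all the words below, since our deductions preserve counts modulo $m$.

Take a bad row $Q$ with the fewest points. In a word equivalent to $\fr{xQx}$, the letter $x$ occurs exactly twice. Its occurrences enclose all points of $Q$, by minimality, and an occurrence of a $P$-letter, by Step 1. With new points $r_1,r_2$ of type $R$ and $l_1,l_2$ of type $L$, put
\[
\w w_{00}=\fr{x_1r_1x_2r_2\,Q\,l_1x_1l_2x_2}.
\]
Obtain $\w w_{10},\w w_{01},\w w_{11}$ by raising the first $x_1$, the first $x_2$, or both. Define $K_i$ and \eqref{E:three} as before.

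By Lemma~\ref{L:tight}, in $K_1$ the two $x_1$'s enclose $r_1,r_2,l_1$ and the points of $Q$. In $K_2$ the two $x_2$'s enclose $r_2,l_1,l_2$ and the points of $Q$. In $K_1\cap K_2$ the first $x_2$ lies between $r_1$ and $r_2$.

A deduction that raises or lowers $\phi(x_k)$ preserves $K_i$ unless $\phi(x_k)$ contains $x_i$. In that event the enclosed points must be covered. Only a point can cover a point. It must have the same type, and its image is then that single letter. Counting the two types gives $k=i$.

If $\w w_{01}\approx\w w_{11}$ is applied in this way to a word of $K_1\cap K_2$, then all available points are used up. The first $x_2$ is not in $\phi(x_1)$, which contains no point. The remaining letters occur at least three times, so their images cannot contain $x_2$ either. Thus Lemma~\ref{L:non} again gives a contradiction.
\end{proof}

\subsection{The identities $\Sw$ and $\Sw^*$}

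\begin{proposition}\label{P:S}
$\V$ satisfies $\Sw$. In Case {\rm I} and closed Case {\rm III} it satisfies $\Sw^*$.
\end{proposition}

\begin{proof}
We may assume that the shared block is the later one. Indeed, Cases I, II and IV are self-dual, and in Case III non-first occurrences commute.

For $\Sw$ put $(\w a,\w a')=(yz,zy)$, except that $\w a'=(yz)^{m+1}$ in Case IV. This suffices by Lemma~\ref{L:basic}(a). For $\Sw^*$, which we treat after $\Sw$, put $(\w a,\w a')=(\w s,\w s')$. By $\F$, it is enough to prove the identities
\begin{equation}\label{E:test}
\w p\,\w a\,\w p'\,Q\,\w q\approx\w p\,\w a'\,\w p'\,Q\,\w q.
\end{equation}
Here $\w a$ and $Q$ are blocks, and $Q$ is a row whose end items are $y,z$ in either order, regarded as $L$-items. The words $\w p,\w p',\w q$ consist of simple letters and the extra occurrences of the interior items.

\smallskip
\emph{Direct cases.} In Case II, $\sigma_3$ moves the non-last occurrences out of $Q$ to the left. So only rows of $L$-items are needed, and $\Phi_1$ lifts by Lemma~\ref{L:basic}(c).

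In open Case III, spreading reduces $\Sw$ to $yztyz\approx zytyz$, which holds in $\V\ap$. So $\V$ satisfies some identity $yzty^iz^j\approx zyty^kz^l$. Equalizing exponents and padding gives the claim.

In open Case IV, spreading to the right turns $\w a$ into $\w a'$ directly. Spreading to the left reduces the claim to $y^mz^mt\w h\approx(y^mz^m)^mt\w h$, where $\w h\in\{y^mz^m,z^my^m\}$. This lifts from $\w D_{15}$.

In open Case I, spreading removes the need for $P$-items. So in all remaining cases we may take $Q$ tight and without strings. Suppose that \eqref{E:test} fails, and denote it by $\w u\approx\w u'$.

\smallskip
\emph{In every word $\w w$ equivalent to $\w u$, the letter $y$ entirely precedes $z$ in the block of $\w a$.} Suppose otherwise. For $\Sw$, restoring the exponents turns $\w w$ into $\w u'$; in Case IV we also pad by $y^m$ and $z^m$ and use \eqref{E:xyx}. For $\Sw^*$, the words $\w u,\w u'$ become equivalent when at most two multiple letters are kept, by $\F$ and $\Sw$. The rigid occurrences of $\w u'$ and $\w w$ are in the same order. So Lemma~\ref{L:red} makes $\w u'$ and $\w w$ equivalent. In both cases we have a contradiction.

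\smallskip
Take two copies of $\w u$ on disjoint alphabets, indexed by $1,2$. Enlarge their rows, by interior insertions, to tight rows $Q_1,Q_2$ satisfying \eqref{E:count}. Arrange that $Q_1$ has an interior factor of type $LRL$, or of type $PP$ in Case IV. Write $Q_1=AB$, cutting inside this factor. Let $\w w_{00}$ have the blocks
\[
\w a_1,\qquad A\,\w a_2\,B,\qquad Q_2
\]
in this order, with the extra occurrences placed as each copy requires. Obtain $\w w_{10},\w w_{01},\w w_{11}$ by priming $\w a_1$, $\w a_2$, or both. Define $K_i$ as before, now deleting $x_j,y_j,z_j$, and use the varieties \eqref{E:three}.

Apply a deduction that changes $\w a_k$ to a word of $K_i$ with $x_j,y_j,z_j$ deleted. We claim that it is valid in $\V$ unless one of $\phi(y_k),\phi(z_k)$ contains $y_i$ and the other contains $z_i$. For $\Sw$, the images are powers of letters, each letter forms at most one run per block, and only $y_i,z_i$ share two blocks. For $\Sw^*$, if either image consists of soft occurrences, it commutes with the powers of $\phi(x_k)$ and $\Sw$ applies. Otherwise we have rigid occurrences of two letters sharing two blocks. These letters are $y_i,z_i$, since $x_i$ is soft by Lemma~\ref{L:one}.

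In the exceptional event, delete $x_i$ as well. All images of multiple letters become powers of letters, and the interior of $Q_i$ must be covered. Besides the interior items of $Q_k$, at most three letters are available. So \eqref{E:count} gives $k=i$, as before.

Finally, suppose that $\w w_{01}\approx\w w_{11}$ is applied in this way to a word of $K_1\cap K_2$, and delete $x_1,x_2$ from that word. The runs to be covered are those of the interior items of $Q_1$ and of $y_2,z_2$, one for each letter. If $x_2$ covered one of them, then $y_2,z_2$, which lie between occurrences of $x_2$, could cover no other. Too few letters would remain. So the covering is a bijection not involving $x_2$.

In Case IV this is impossible, since $y_2,z_2$ alternate in $\w a_2'$. In the other cases, the letters covered by $y_2,z_2$ share a later block, so they are $y_2,z_2$. Their order in $Q_2$ shows that each covers itself. Hence $z_2$ precedes $y_2$ in the block of $\w a_2$, which is impossible in $K_2$. Lemma~\ref{L:non} now contradicts distributivity.
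\end{proof}

\subsection{The remaining identities}

\begin{lemma}\label{L:I}
In Case {\rm I}, $\V$ satisfies either $\rho$ or both $\tau$ and $\tau^\delta$.
\end{lemma}

\begin{proof}
If the first and last $x$ in $xyxzx$ are soft, then $\rho$ holds. So, by duality, let the first be rigid. This excludes $\w D_{11}$, $\w D_{13}^\delta$ and $\w D_{14}^\delta$. Hence $\V\ap$ satisfies $x^2yzxty\approx yx^2zxty$ and $yzx^2ytx\approx yzyx^2tx$.

Put $\U_1=\V\{\rho\}$ and $\U_2=\V\ap\{\sigma_1,\sigma_2,\sigma_3\}$. The swaps
\[
xyzxsxty\approx yxzxsxty,\qquad yzxytxsx\approx yzyxtxsx
\]
hold in $\U_1\ap\vee\U_2$, which equals $(\U_1\vee\U_2)\ap$ by distributivity. Deductions from the $\sigma_i$ do not change vectors. So the swapped occurrences are rigid for $\U_2$, and hence for $\U_1\vee\U_2$. By Lemma~\ref{L:lift}(b), the swaps hold in $\U_1$. Deleting the simple letters between the $x$'s and padding gives $\tau,\tau^\delta$ in $\U_1$.

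Deductions from $\rho$ preserve the form \eqref{E:tau} with $k=1$, and preserve $i$ modulo $m$. So if $\V$ violated $\tau$, then $\U_1$ would too. The argument for $\tau^\delta$ is dual.
\end{proof}

\begin{lemma}\label{L:III}
In Case {\rm III}, suppose that $d=d_\tau(\V)>1$. Then $\V$ satisfies $\Theta_d$, and it satisfies $\theta_\infty$ or $\lambda$.
\end{lemma}

\begin{proof}
Let $C$ be the set of special words $\w at_1y^it_2\w bt_3y^j$, where $i,j\ge0$ and $\w b$ is a word in $y,z$. Let $C_0$ consist of those in which $\w b$ is a power of $z$. By Lemma~\ref{L:one}, $C$ is stable for $\V$, and so is $C_0$ if $\lambda$ fails. Deductions from $\tau(c)$, $\theta(c)$, $\theta_\infty$ and $\lambda$ have the following properties.
\begin{itemize}
\item All preserve $C$, and all but $\lambda$ preserve $C_0$.
\item All preserve $\Delta$ modulo $m$, except that $\tau(c)$ may add a multiple of $c$.
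\item The first $y,z$ can be reversed only by $\theta(c)$, when $\Delta$ is a multiple of $c$ modulo $m$, or by $\theta_\infty$, outside $C_0$.
\end{itemize}
Only the $\theta$-identities acting on the first block need comment. There $\phi(x)$ is a power of $x$. The deduction is trivial modulo $x^2\approx x^{m+2}$ if $\phi(y)$ or $\phi(z)$ is empty, or if both are powers of $x$. Otherwise their later occurrences show that neither contains $x$. So they are $y,z$ in some order, and the assertions follow.

Suppose that $\theta_\infty$ and $\lambda$ both fail. Put $\w A=\V\{\theta\}$, $\U_1=\V\{\theta_\infty\}$ and $\U_2=\V\{\lambda\}$. Let $K_1$ consist of the words in $C$ with $y$ before $z$ and $\Delta\equiv1\pmod d$. Let $K_2$ consist of the words in $C_0$ with $\Delta\equiv1\pmod d$. By (H) and the list above, Lemma~\ref{L:non} applies, a contradiction.

Now let $q>1$ be the $p$-part of $d$ for a prime $p$, and suppose that $\theta(q)$ fails. Put $\w A=\V\{\theta\}$, $\U_1=\V\{\theta(q)\}$ and $\U_2=\V\{\tau(d/q)\}$. Since $q$ and $d/q$ are coprime, $\U_1\wedge\U_2\subseteq\w A$. Work inside $C$ if $\lambda$ holds, and inside $C_0$ otherwise. Define $K_1$ by requiring that $y$ precede $z$ and $\Delta\equiv1\pmod{d/q}$. Define $K_2$ by $\Delta\equiv1\pmod d$.

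On $K_1$ we have $\gcd(\Delta,d)\mid q$. So by (H), an identity of $\V$ reversing $y,z$ there would imply $\theta(q)$. On $K_2$ we have $p\nmid\Delta$, so deductions from $\theta(q)$ cannot reverse them. Lemma~\ref{L:non} applies again, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{T:main}}\label{S:proof}

\textbf{Necessity.} Let $\V$ be distributive and not completely regular. Commutative varieties satisfy (A), so assume that $xy$ is an isoterm. Let $\w C_n$ be defined by $xy\approx yx$ and $x^n\approx x^{n+1}$.

\smallskip
\emph{Suppose first that $x^2$ is not an isoterm.} Then $x^2\approx x^{m+2}$ holds for some $m\ge2$. Let $\w G\subseteq\V$ be a group variety. Distributivity gives $(\w G\vee\w C_2)\ap=\w C_2$. If $\w G$ were non-abelian, $xy$ would be an isoterm for the left side. So $\V$ is admissible.

If $xyx$ is an isoterm, then $\V$ satisfies (1) or its dual, or falls under Case I or II. Otherwise, up to duality, $\pi$ holds. If $\kappa$ holds, we have (6). If $\pi^\delta$ holds and idempotents commute, we have (1). Only Cases III and IV remain.

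In Cases I--IV, Propositions~\ref{P:F} and~\ref{P:S} give $\F$ and $\Sw$. Case I yields (2) or (3), by Proposition~\ref{P:S} and Lemma~\ref{L:I}. Cases II and IV yield (2), since $\tau,\tau^\delta$ follow from $\sigma_3$ and from (G), respectively.

Case III yields (2) if $\tau$ holds. Otherwise Lemma~\ref{L:III} gives $\Theta_d$, and we have (4) if $\Sw^*$ holds. If $\Sw^*$ fails, then $\V$ is open by Proposition~\ref{P:S}. Since $\varepsilon_i$ reduces $\Sw^*$ to $\theta_\infty$, the latter fails too. Lemma~\ref{L:III} then gives (5).

\smallskip
\emph{Suppose now that $x^2$ is an isoterm.} It is also an isoterm for $\w X=\V\{x^3\approx x^4\}$. So, up to duality, $\w X$ lies in some $\w P_n$, $\w Q_n$ or $\w R_n$. An identity of $\w X$ in which no letter occurs more than twice on the left holds in $\V$, since $x^3\approx x^4$ can never be applied in its derivation. Thus only the centrality of two consecutive powers remains to be proved.

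Suppose that $\w X\subseteq\w Q_n$. The set $\{yx^i\mid i\ge1\}$ is not stable for $\w X$, and hence not for $\V$. With $xyx\approx x^2y$ this gives $yx^i\approx x^jy$ for some $i,j\ge1$. Deleting $y$ gives $x^i\approx x^j$, so $x^i$ is central. By $xyx\approx x^2y$, so is $x^{i+1}$.

Otherwise $x^2$ is central. Suppose that $\V$ satisfies $x^iyx^j\approx x^kyx^l$ with $i-k$ odd. Multiplying on the right and using $x^{i+j}\approx x^{k+l}$, we can make both totals the same odd number. The corresponding power of $x$ is central, as required.

If there is no such identity, the parity of $i$ in $x^iyx^j$ is invariant also for $\U=\V\{xyx\approx x^3yx\}$. But $xyx\approx yx^2$ holds in $\U\wedge\w X$ and in $\w C_3\subseteq\w X$. By distributivity it holds in $(\U\vee\w C_3)\wedge\w X$. As above, it then holds in $\U\vee\w C_3$, which contradicts the invariance of parity.

\medskip
\textbf{Sufficiency.} Propositions~\ref{P:five} and~\ref{P:six} cover (B). Let $\V$ be $\widehat{\w P}_n$, $\widehat{\w Q}_n$ or $\widehat{\w R}_n$. It satisfies $x^nxy\approx x^nyx$. So $x$ commutes with everything in a word with a factor $x^n$, and we may increase $n$ to be even.

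Two occurrences of $x$ in one block can always be made adjacent. For $\widehat{\w Q}_n$ use $xyx\approx x^2y$, and for $\widehat{\w R}_n$ use $\sigma_1,\sigma_3$. For $\widehat{\w P}_n$ use induction on their distance: remove repeated letters between them as central squares, and apply $\Phi_3$.

Let $\U\subseteq\V$ and $\overline\U=\U\{x^n\approx x^{n+1}\}$. Work over any finite alphabet. Let $H_\U(\w w)$ be the set of letters $x$ such that $\w w$ is $\U$-equivalent to a word with a factor $x^n$. Write $\w w_H$ for $\w w$ with the letters of $H$ deleted. For $H=H_\U(\w w)$, the word $\w w$ is equivalent to $\w w_H\prod_{x\in H}x^{k_x}$ with all $k_x\ge n$. A deduction from $x^n\approx x^{n+1}$ alters only letters of $H$. It therefore changes neither $H$ nor $\w w_H$. Consequently,
\begin{equation}\label{E:heavy}
\overline\U\models\w u\approx\w v\iff H_\U(\w u)=H_\U(\w v)=:H\ \text{ and }\ \U\models\w u_H\approx\w v_H.
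\end{equation}
It follows that $\U$ is determined by $\overline\U$ and its one-letter identities.

We claim that \emph{if $\U$ satisfies $\w u\approx\w v$ and $\occ_x(\w u)<\occ_x(\w v)$, then $x\in H_\U(\w u)$}. This is clear if $\U$ is commutative or lies in $\widehat{\w Q}_n$. Otherwise $xy$ is an isoterm and squares are central. Extract from $\w u$ a central factor $x^{2j}$, leaving $s$ occurrences of $x$ in different blocks. The claim is clear if $s\le1$.

If $s\ge2$, keep only $x$ and $s-1$ simple letters separating these occurrences. We obtain an identity
\[
x^{2j}\,xt_1x\cdots t_{s-1}x\approx\w v',
\]
where $\w v'$ has $s$ blocks and more than $2j+s$ occurrences of $x$. So $x^{2j}$ can be extracted from $\w v'$, and the identity can be applied again. Iteration gives arbitrarily many $x$'s in $s$ blocks, and hence a factor $x^n$. Since $\w u$ is equivalent to a word containing an instance of the left side, the claim follows.

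Now let $\overline{\U}_1$ and $\overline{\U}_2$ satisfy $\w u\approx\w v$, and put $H_i=H_{\U_i}(\w u)$. The set $H=H_1\cap H_2$ equals $H_{\U_1\vee\U_2}(\w u)$, since an exponent $k_x$ can be chosen to suit both varieties. The same holds for $\w v$. By \eqref{E:heavy} and the claim, every letter outside $H$ occurs equally often in $\w u$ and $\w v$. So $\w u_H\approx\w v_H$ holds in both $\U_i$. By \eqref{E:heavy}, $\overline{\U_1\vee\U_2}$ satisfies $\w u\approx\w v$.

Thus $\U\mapsto\overline\U$ is a lattice homomorphism, and its image is distributive by Theorem~\ref{T:G}. Passing to the commutative variety with the same one-letter identities is also a lattice homomorphism. Its image is distributive by~\cite{Head}. The two maps together are injective, so $\V$ is distributive.\qed

\begin{proof}[Proof of Corollary~\ref{C:pp}]
Denote the variety by $\V$. Its groups are abelian and $\V\ap\subseteq\w D_2$. If $m$ is a prime power, then $\V$ satisfies (4) with $d=m$.

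For arbitrary $m$, consider the set $C_0$ from Lemma~\ref{L:III}. As in that proof, deductions from the defining identities preserve $C_0$ and the numbers of $x$'s before $y$ and $z$ modulo $m$. They reverse $y,z$ only if $m\mid\Delta$, since $y,z$ share no later block. So $\V$ falls under Case III, $d_\tau(\V)=m$, and $\theta(c)$ fails whenever $m\nmid c$. If $\V$ is distributive, Lemma~\ref{L:III} forces $m$ to be a prime power.
\end{proof}

\end{document}
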